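\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand\Alg{\operatorname{Alg}}
\newcommand\End{\operatorname{End}}
\newcommand\id{\operatorname{id}}
\newcommand\OO{\mathcal O}
\newcommand\eps{\varepsilon}
\newcommand\C{\mathbb C}
\newcommand\slt{\mathfrak{sl}_2}
\newcommand\qi{\mathbf i}
\newcommand\qj{\mathbf j}
\newcommand\qk{\mathbf k}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{Rem}[lem]{Remark}
\numberwithin{equation}{section}

\title[Presenting twisted algebras]{Presenting twisted algebras -- A proof by substitution in the torsor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Presentation Theorem of Guillot, Kassel and Masuoka, over any commutative ring, from one elementary lemma describing the algebra maps out of a twisted algebra. The proof also computes the twisted relations, whether or not the cocycle is lazy. The same lemma yields the classification of the finite-dimensional simple modules over their twisted enveloping algebra of~$\slt$.
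\end{abstract}

\maketitle

\section*{Introduction}

Let $P$ be a torsor under a finite group~$G$ and let $X$ be an affine $G$-variety. The twist of $X$ by $P$ is usually defined as a quotient of $P\times X$ (see \cite[I, \S\,5.3]{Se}). It can also be described by its points, which are the equivariant maps $P\to X$. The second description is the convenient one for finding equations. If $X$ lies in a linear representation of~$G$, one writes down the general equivariant map from $P$ to this representation and substitutes it into the equations of~$X$.

In non-commutative algebra, $G$ becomes a Hopf algebra~$H$, the variety becomes a comodule algebra~$A$, and the torsor is given by a two-cocycle~$\sigma$. The Presentation Theorem \cite[Th.~3.3]{GKM} turns a presentation of~$A$ into a presentation of the twisted algebra~${}_\sigma A$. The purpose of this note is to show that the substitution argument proves this theorem in full generality.

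We know of two earlier methods. The proof in~\cite{GKM}, itself short, treats generators and relations separately. It identifies the twist of a tensor algebra by iterating the structure maps of a monoidal equivalence, and it compares the ideals generated by the relations for the two products. A third argument, an induction that requires $\sigma$ to be lazy, then makes the new relations explicit \cite[Prop.~3.4]{GKM}. The other method consists in making the candidate algebra into a comodule algebra over the twisted Hopf algebra and twisting it back by~$\sigma^{-1}$. It is used, over a field and for relations homogeneous of one degree, by Huang, Nguyen, Ure, Vashaw, Veerapen and Wang~\cite{HNUVVW}. Jones-Healey \cite[Th.~2.1]{JH} combines it with a dimension count in the quadratic case.

Below, a single computation with a product of two elements (Lemma~\ref{lem-points}) replaces all three steps of~\cite{GKM}. We use no monoidal equivalence, compare no ideals and twist nothing back. The twisted Hopf algebra is needed only to say that the isomorphism obtained is colinear. The principle behind the lemma is not new. It is the geometric fact recalled above, and related adjunctions are familiar in Hopf--Galois theory: see Schauenburg's universal property of the Hopf algebra attached to a Galois object~\cite{Sch}, and the descent isomorphisms in \cite[Sect.~3]{CS}. Our contribution is to base the Presentation Theorem on it. We prove the lemma directly, without any descent theory.

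Section~\ref{sec-prelim} fixes the definitions. The proof occupies Section~\ref{subsec-general}, and is followed by the versions of the theorem for $k[G]$ and~$\OO_k(G)$. In Section~\ref{sec-sl2}, on which nothing else depends, we use the lemma to replace the case analysis by which the simple modules over a twist of $U(\slt)$ are classified in~\cite{GKM}.

\section{Preliminaries}\label{sec-prelim}

Everything in this section is standard. Throughout, $H$ is a Hopf algebra over a commutative ring~$k$; it is not assumed to be flat. Algebras and algebra maps are unital. Comodules are left comodules, and we write $\Delta(x)=\sum x_1\otimes x_2$ and $\rho(m)=\sum m_{-1}\otimes m_0$ for the coproduct and the coactions.

\subsection{Comodules and comodule algebras}

As in~\cite{GKM}, a submodule $R$ of a comodule~$N$ is called a \emph{subcomodule} if $\rho(R)$ lies in the image of $H\otimes R\to H\otimes N$.

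For a $k$-module~$B$, we let $H$ coact on $H\otimes B$ by $\Delta\otimes\id$. To a linear map $f:N\to B$ we attach the colinear map
\[
f^\sharp:N\to H\otimes B\,,\qquad f^\sharp(n)=\sum n_{-1}\otimes f(n_0)\,.
\]
We shall use the following two facts.
\begin{itemize}
\item[(a)] \emph{Every colinear map $g:N\to H\otimes B$ equals $f^\sharp$ for a unique~$f$, namely $f=(\eps\otimes\id)g$.} To see this, apply $\id\otimes\eps\otimes\id$ to $(\Delta\otimes\id)g=(\id\otimes g)\rho$. The two formulas relating $f$ and $f^\sharp$ show that \emph{$f^\sharp$ vanishes on a subcomodule if and only if $f$ does.}
\item[(b)] \emph{An algebra map $g$ between comodule algebras is colinear if it is so on generators.} Indeed, $\rho g$ and $(\id\otimes g)\rho$ are both algebra maps.
\end{itemize}
If $M$ is a comodule, its coaction extends multiplicatively to the tensor algebra~$T(M)$. It descends to $T(M)/(R)$ for any subcomodule $R\subset T(M)$.

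\subsection{Cocycles and twisted algebras}

A \emph{two-cocycle} is a convolution-invertible bilinear form $\sigma$ on~$H$ such that
\begin{equation}\label{eq-cocycle}
\sum\sigma(x_1,y_1)\,\sigma(x_2y_2,z)=\sum\sigma(y_1,z_1)\,\sigma(x,y_2z_2)\,.
\end{equation}
The scalar $c=\sigma(1,1)$ is invertible. Setting $y=z=1$, or $x=y=1$, and cancelling gives $\sigma(-,1)=\sigma(1,-)=c\,\eps$.

Let $A$ be a comodule algebra with product~$\mu_A$. The endomorphism
\[
J(a\otimes b)=\sum\sigma(a_{-1},b_{-1})\,a_0\otimes b_0
\]
of $A\otimes A$ has an inverse, given by the same formula with~$\sigma^{-1}$. The \emph{twisted algebra} ${}_\sigma A$ is $A$ with the product $\mu_AJ$, which is associative by~\eqref{eq-cocycle}, and the unit~$c^{-1}1$.

Let $H'={}_\sigma H_{\sigma^{-1}}$ be Doi's Hopf algebra \cite[Th.~1.6]{Doi}, that is, the coalgebra~$H$ with the product $\sum\sigma(x_1,y_1)\,x_2y_2\,\sigma^{-1}(x_3,y_3)$. An $H$-comodule~$M$ viewed as an $H'$-comodule is written~${}_\sigma M$. The coaction ${}_\sigma A\to H'\otimes{}_\sigma A$ is an algebra map, because the factor $\sigma^{-1}$ in the product of~$H'$ cancels the factor $\sigma$ in that of~${}_\sigma A$. So ${}_\sigma A$ is an $H'$-comodule algebra.

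\subsection{The torsor}

Let $Z$ be the comodule~$H$ equipped with the product
\[
x\circ y=\sum x_1y_1\,\sigma^{-1}(x_2,y_2)\,.
\]
Taking convolution inverses in~\eqref{eq-cocycle} gives
\[
\sum\sigma^{-1}(x_1y_1,z)\,\sigma^{-1}(x_2,y_2)=\sum\sigma^{-1}(x,y_1z_1)\,\sigma^{-1}(y_2,z_2)\,,
\]
so this product is associative. Its unit is~$c\,1$. Since $\Delta(x\circ y)=\sum x_1y_1\otimes x_2\circ y_2$, the algebra $Z$ is a comodule algebra over the \emph{untwisted} Hopf algebra~$H$. So is the ordinary tensor product $Z\otimes B$, for any algebra~$B$, with $H$ coacting on the first factor only.

\section{The presentation theorem \& examples}\label{sec-presentation}

\subsection{The general case}\label{subsec-general}

We begin with the description of the points of a twist.

\begin{lem}\label{lem-points}
Let $A$ be an $H$-comodule algebra and $B$ an algebra. A linear map $f:{}_\sigma A\to B$ is an algebra map if and only if $f^\sharp:A\to Z\otimes B$ is one.
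\end{lem}

\begin{proof}
For $a,b\in A$ we have
\begin{align*}
f^\sharp(ab)&=\sum a_{-1}b_{-1}\otimes f(a_0b_0)\,,\\
f^\sharp(a)f^\sharp(b)&=\sum a_{-2}b_{-2}\otimes\sigma^{-1}(a_{-1},b_{-1})\,f(a_0)f(b_0)\,.
\end{align*}
These are the values at $a\otimes b$ of $(f\mu_A)^\sharp$ and of $(\mu_B(f\otimes f)J^{-1})^\sharp$. By~(a), they always agree if and only if $f\mu_AJ=\mu_B(f\otimes f)$. Likewise $f^\sharp(1)=1\otimes f(1)$ equals $c\,1\otimes1$ if and only if $f(c^{-1}1)=1$.
\end{proof}

Now fix a comodule~$M$. Let $\xi:T({}_\sigma M)\to{}_\sigma T(M)$ be the algebra map extending~$\id_M$; this is the map $\xi_\infty$ of~\cite{GKM}. As an algebra, $T({}_\sigma M)$ is just~$T(M)$.

The \emph{substitution} $m\mapsto\sum m_{-1}\otimes m_0$ extends from $M$ to an algebra map $T(M)\to Z\otimes T(M)$, which is colinear by~(b). By~(a) it equals $\kappa^\sharp$ for a linear endomorphism $\kappa$ of~$T(M)$. Explicitly, $\kappa(1)=c$ and
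\begin{equation}\label{eq-kappa}
\kappa(m^1\cdots m^r)=\sum\eps(m^1_{-1}\circ\cdots\circ m^r_{-1})\;m^1_0\cdots m^r_0\qquad(m^1,\dots,m^r\in M)\,.
\end{equation}
In particular $\kappa$ is the identity on~$M$.

\begin{thm}[Presentation Theorem]\label{thm-main}
The map $\xi$ is bijective, with inverse~$\kappa$. For every subcomodule $R\subset T(M)$, it induces an isomorphism of $H'$-comodule algebras
\[
T({}_\sigma M)/(\xi^{-1}(R))\overset{\cong}{\longrightarrow}{}_\sigma\bigl(T(M)/(R)\bigr)\,.
\]
\end{thm}

\begin{proof}
Put $T=T(M)$, let $\pi:T\to A=T/(R)$ be the projection, and let $B$ be any algebra. By (a) and~(b), a colinear algebra map $T\to Z\otimes B$ amounts to a linear map $M\to B$, hence to an algebra map $u:T\to B$. The map corresponding to~$u$ is $(\id\otimes u)\kappa^\sharp=(u\kappa)^\sharp$, as one sees on~$M$. It factors through~$A$ if and only if it vanishes on~$R$, which by~(a) means that $u$ vanishes on~$\kappa(R)$. Writing $\Alg^H$ for the set of colinear algebra maps and applying Lemma~\ref{lem-points}, we obtain bijections
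\[
\Alg\bigl(T/(\kappa(R)),B\bigr)\;\cong\;\Alg^H(A,Z\otimes B)\;\cong\;\Alg({}_\sigma A,B)\,.
\]
They are natural in~$B$, and they match $u$ with the map $f$ such that $f\pi=u\kappa$.

By Yoneda's lemma, the map $u$ matched with $f=\id$ induces an algebra isomorphism $T/(\kappa(R))\to{}_\sigma A$. Since $u\kappa=\pi$, this $u$ agrees with $\pi$ on~$M$, so $u=\pi\xi$. The case $R=0$ shows that $\xi$ is bijective and that $\xi\kappa=\id$.

Finally, $\xi$ is $H'$-colinear by~(b). Hence $\xi^{-1}(R)$ is a subcomodule of $T({}_\sigma M)$, and the induced isomorphism is colinear.
\end{proof}

\begin{Rem}
Suppose that $\sigma$ is lazy, i.e., that it commutes under convolution with the product of~$H$. Then $x\circ y=\sum\sigma^{-1}(x_1,y_1)\,x_2y_2$, so the coaction is an algebra map ${}_{\sigma^{-1}}T(M)\to Z\otimes T(M)$. Applying $\eps\otimes\id$, we find that \eqref{eq-kappa} is the product of $m^1,\dots,m^r$ in ${}_{\sigma^{-1}}T(M)$. This recovers \cite[Prop.~3.4]{GKM}.
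\end{Rem}

\subsection{The case of $k[G]$; quantum affine spaces}\label{subsec-group}

Let $G$ be a group and $\sigma:G\times G\to k^\times$ a two-cocycle. The torsor $Z$ has a basis $(z_g)_{g\in G}$ with $z_g\circ z_h=\sigma(g,h)^{-1}z_{gh}$. Consider a $G$-graded algebra
\[
A=k\langle x_1,\dots,x_n\rangle/(p_i)_{i\in I}\,,
\]
where $x_j$ has degree~$g_j$ and the $p_i$ span a graded submodule. Following~\cite{GKM}, we use capital letters for the generators of the twisted algebra. The substitution is $x_j\mapsto z_{g_j}\otimes X_j$, and Theorem~\ref{thm-main} becomes \cite[Th.~3.5]{GKM}.

\begin{thm}[Group Algebra Case]\label{thm-group}
We have ${}_\sigma A=k\langle X_1,\dots,X_n\rangle/(\kappa(p_i))_{i\in I}$, where $\kappa(1)=\sigma(1,1)$ and
\[
\kappa(x_{i_1}\cdots x_{i_r})=\Bigl(\prod_{s=2}^{r}\sigma(g_{i_1}\cdots g_{i_{s-1}},g_{i_s})^{-1}\Bigr)X_{i_1}\cdots X_{i_r}\,.
\]
If $G$ is abelian, a relation $x_ix_j=x_jx_i$ becomes $X_iX_j=\sigma(g_i,g_j)\,\sigma(g_j,g_i)^{-1}X_jX_i$.
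\end{thm}

\begin{ex}
Let $g_1,\dots,g_n$ be a basis of $G=\mathbb Z^n$. Let $\sigma$ be bimultiplicative, with $\sigma(g_i,g_j)=q_{ij}\in k^\times$ for $i<j$ and $\sigma(g_i,g_j)=1$ otherwise. The twist of $k[x_1,\dots,x_n]$ is the quantum affine space with relations $X_iX_j=q_{ij}X_jX_i$ for $i<j$.
\end{ex}

\begin{Rem}
The condition on the~$p_i$ is the hypothesis that $R$ be a subcomodule. It is left implicit in \cite[Th.~3.5]{GKM}, and it cannot be weakened to the gradedness of the ideal. Take $k=\mathbb Q$, $G=\{1,g\}$, the normalized cocycle with $\sigma(g,g)=-1$, and one generator~$x$ of degree~$g$. Then $x+x^2$ and $x+x^3$ generate the ideal~$(x)$, whereas their images under~$\kappa$ generate $(X-X^2)$.
\end{Rem}

\subsection{The case of $\OO_k(G)$}

Let $V$ be a normal abelian subgroup of a finite group~$G$, and let $k$ be a field containing a root of unity whose order is the exponent of~$V$. Let $F\in k[V]\otimes k[V]$ be a $G$-invariant Drinfeld twist, regarded as a two-cocycle on the function algebra~$\OO_k(G)$. The twist $A_F$ of a right $G$-algebra~$A$ has the same $G$-action as~$A$ and the product $\mu_A((a\otimes b)F)$.

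The eigenspaces of~$V$ grade $A$ by the character group~$\widehat V$. On eigenvectors $a,b$ with characters $\chi,\psi$, the twisted product is $\sigma(\chi,\psi)\,ab$, where $\sigma(\chi,\psi)=(\chi\otimes\psi)(F)$. Suppose that the generators $x_j$ are eigenvectors with characters~$\chi_j$ and that the relations span a $V$-stable subspace. Then Theorem~\ref{thm-group}, applied to~$\widehat V$ with $g_j=\chi_j$, is a presentation of~$A_F$. This is the function algebra case \cite[Th.~3.8]{GKM}.

\section{A twisted enveloping algebra}\label{sec-sl2}

Taking $B=\End(W)$ in Lemma~\ref{lem-points} describes the modules over a twisted algebra. We carry this out for the algebra $U_F(\slt)$ of \cite[Sect.~5]{GKM}, with $k=\C$. It is the enveloping algebra of a colour analogue of~$\slt$, and its simple modules have been classified several times; see \cite{Br,CSV} and the references there. The idea of reducing to~$\slt$ by means of $2\times2$ matrices is used by Chen, Silvestrov and Van Oystaeyen~\cite{CSV}.

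\subsection{Presentation}

The matrices
\[
a=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
b=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
h=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
satisfy $[a,b]=-2h$, $[a,h]=-2b$ and $[b,h]=-2a$, and these relations present $U=U(\slt)$. Their multiples $\qi=\sqrt{-1}\,a$, $\qj=b$ and $\qk=-\sqrt{-1}\,h$ satisfy Hamilton's relations and generate a quaternion group $Q\subset SL_2(\C)$.

Grade $M_2(\C)$ by $Q/\{\pm1\}$, giving each of $1,\qi,\qj,\qk$ its own class as degree. This makes $M_2(\C)$ the torsor~$Z$ of a two-cocycle~$\sigma$ on $Q/\{\pm1\}$. The grading of $\slt\subset M_2(\C)$ extends to~$U$. Substituting $\qi\otimes X_1$, $\qj\otimes X_2$, $\qk\otimes X_3$ for $a$, $b$, $h$, we see that ${}_\sigma U$ is presented by
\[
X_1X_2+X_2X_1=-2X_3\,,\quad X_1X_3+X_3X_1=2X_2\,,\quad X_2X_3+X_3X_2=-2X_1\,.
\]
These are the relations of $U_F(\slt)$ in \cite[Prop.~5.1]{GKM}.

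\subsection{The classification}

All modules below are finite-dimensional.

\begin{thm}\label{thm-sl2}
Every ${}_\sigma U$-module is semisimple. Up to isomorphism, there are exactly four simple modules in each positive even dimension and five in each odd dimension.
\end{thm}

\begin{proof}
The gradings of $U$ and $Z$ are the eigenspace decompositions for conjugation by~$Q$, so colinear means $Q$-equivariant. Put $S=\C^2$. By Lemma~\ref{lem-points}, an action of ${}_\sigma U$ on a space~$W$ is the same as a $Q$-equivariant algebra map $U\to Z\otimes\End(W)=\End(S\otimes W)$. A linear map $t:W\to W'$ is ${}_\sigma U$-linear if and only if $\id_S\otimes t$ is $U$-linear, as one sees on the generators.

Now $S$ is the only simple $Q$-module on which $-1$ acts as~$-\id$. Therefore $W\mapsto S\otimes W$ is an equivalence from ${}_\sigma U$-modules to $\slt$-modules equipped with an action $\alpha$ of~$Q$ such that $\alpha(-1)=-\id$ and
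\[
\alpha(q)(x\cdot v)=(qxq^{-1})\cdot\alpha(q)v\qquad(q\in Q,\ x\in\slt)\,.
\]
The action of $\slt$ integrates to an algebraic representation $\theta$ of~$SL_2(\C)$, which satisfies the same displayed identity. Hence that identity says precisely that $\beta(q)=\theta(q)^{-1}\alpha(q)$ commutes with~$\slt$, or equivalently with~$\theta$. When this holds, $\alpha$ is multiplicative if and only if $\beta$ is.

Thus ${}_\sigma U$-modules are equivalent to the algebraic representations $(\theta,\beta)$ of $SL_2(\C)\times Q$ in which $(-1,-1)$ acts as~$-\id$, and the equivalence doubles dimensions. These representations are semisimple. Let $L_d$ be the simple $SL_2(\C)$-module of dimension~$d$, on which $-1$ acts by~$(-1)^{d-1}$. The simple representations of dimension~$2m$ in our category are the $L_{2m}\otimes\chi$, for the four one-dimensional characters $\chi$ of~$Q$, together with $L_m\otimes S$ when $m$ is odd.
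\end{proof}

In \cite[Sect.~5.2]{GKM} one finds explicit simple modules $A_m^\pm$ and $B_{m-1}^\pm$ of dimension~$m$, and $E_n$ of dimension $2n+1$. The traces of the pair $(X_2,-\sqrt{-1}\,X_3)$ on them are $(\pm m,m)$, $(\pm m,-m)$ and $(0,0)$ respectively, so they are pairwise non-isomorphic. By Theorem~\ref{thm-sl2} there are no others, which is \cite[Th.~5.7]{GKM}.

\begin{Rem}
The semisimplicity in Theorem~\ref{thm-sl2} agrees with \cite[Th.~1.1]{CSV}. The opposite assertion, made without proof in the last remark of \cite[Sect.~5]{GKM}, is incorrect.
\end{Rem}

\end{document}
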